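# Asynchronous CDMA Systems at Finite Block Length: The Exact Benefit of Staggered Packets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The smallest packet error probability near the sum capacity is determined for $K$-user code division multiple access (CDMA) with unaligned packet boundaries. For packets of $n$ symbols and a gap $\delta$ to the sum capacity, with $(\log n)/n\ll\delta\ll1$, it equals $\exp\{-(2B/V+o(1))n\delta\}$. Here $B$ is an explicit distance of the delay vector from synchronism, and $V$ is an explicit variance involving the errors of the linear minimum mean square error (MMSE) detector.

The back-off from capacity at error probability $\varepsilon$ is therefore of order $\log(1/\varepsilon)/n$, whereas synchronous users need the square root of this quantity. The converse holds for all codes and yields the exact slope of the reliability function in the interior of the dominant face. The constant is exact for long and for short spreading codes under a linear independence condition on the signatures. The order of magnitude is exact without that condition, in particular for the scalar Gaussian multiple-access channel.

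*Index Terms:* Asynchronous CDMA, dispersion, finite block length, moderate deviations, multiple-access channel, random spreading, reliability function.

## I. Introduction

The spectral efficiency of randomly spread CDMA and the performance of its linear receivers are known in the large-system limit [2]–[4]. Cottatellucci, Müller, and Debbah [1] extended this theory to asynchronous users. They showed that delays within a chip increase spectral efficiency when the chip waveform has excess bandwidth, while delays by whole chips have no effect. Offsets between codewords likewise leave the capacity region of the Gaussian multiple-access channel (MAC) unchanged [5], [6]. These statements concern infinitely long codewords. They do not say what asynchronism is worth for packets of a given length.

For synchronous users, the back-off from capacity at length $n$ is of order $n^{-1/2}$, and its coefficient is governed by the dispersion. Achievable coefficients for the Gaussian MAC appear in [7], [8]. Converses are harder, because they must use the independence of the encoders. Kosut [9] obtained a general converse of order $n^{-1/2}$, and Tan [10] recently found the exact coefficient for two synchronous users on the scalar Gaussian channel.

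The closest work is that of Csiszár, Farkas, and Kói [11]. They derived achievable error exponents for two frame-asynchronous users on a discrete channel and discovered that these can exceed the best synchronous exponent. They and Farkas [12] also observed that staggered block codes form a trellis code, whose exponents are known to exceed those of block codes [13]. No converse is given in [11], which notes that no upper bound on the asynchronous reliability function was available.

We determine the benefit of frame asynchronism near the sum capacity, for any number of users and with a matching converse. Our achievability proof builds on the error patterns of [11]. The main contribution is the converse. Like wringing arguments [9] and the converses in [10], it extracts regularity from good codebooks. It also uses the Gaussian decomposition of a quadratic Gibbs measure into product measures, known from spin systems [14].

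Section II describes the results informally. Sections III and IV give the notation and the model. Section V states the theorems, Section VI treats the choice of delays and the large-system limit, and Section VII concludes. Proofs are in the appendices.

## II. Main Results

A heuristic explains the answer. With aligned packets, decoding fails when the information delivered during one frame falls short of the sum rate. Its mean surplus is $n\delta$ and its variance is of order $n$, so the error exponent is of order $n\delta^2$.

With staggered packets, a burst of errors involving all users must begin and end with intervals in which only some users are wrong. On these intervals the channel has information to spare. Let the least total surplus be $nB$. A burst of $m$ symbols then requires a fluctuation of size $m\delta+nB$ against a variance $mV$, and
$$\min_m\frac{(m\delta+nB)^2}{2mV}=\frac{2B}{V}\,n\delta .$$
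We prove that this is the exponent of the best code. Equivalently, the required back-off is
$$\delta\sim\frac{V}{2B}\,\frac{\log(1/\varepsilon)}{n}.$$
Staggered packets of length $n$ thus do as well as aligned packets of length of order $n^2/\log(1/\varepsilon)$.

The gain comes from joint decoding across many frames. It reduces the packet length, and we do not claim that it reduces the decoding latency.

## III. Notation and Some Useful Definitions

Logarithms are natural. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_1$ for the trace norm, $\mathsf H$ for entropy, and $W_2$ for the quadratic Wasserstein distance. The set of users is $\mathcal K=\{1,\dots,K\}$, and $R(S)=\sum_{k\in S}R_k$.

For a set function with $f(\emptyset)=f(\mathcal K)=0$, the *Lovász extension* is
$$\hat f(w)=\int_{-\infty}^{\infty}f(\{k:w_k>s\})\,ds,\qquad w\in\mathbb R^K .$$
It is Lipschitz and positively homogeneous, it is unchanged by adding a constant to all $w_k$, and $\hat f(\mathbf 1_S)=f(S)$. If $f$ is submodular, then $\hat f$ is subadditive [15].

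## IV. System Model

The received vector in symbol interval $t$ is
$$y[t]=\sum_{k=1}^K h_k[t]\,x_k[t]+z[t]\in\mathbb C^N, \tag{1}$$
with independent noise vectors $z[t]\sim\mathcal{CN}(0,I)$. As in [1, Sec. IV], the signature $h_k$ absorbs the amplitude, spreading sequence, chip waveform, and delay within a chip, and the overlap of adjacent symbols is neglected. The receiver knows $H[t]=(h_1[t],\dots,h_K[t])$. We assume that $\mathrm E\|H\|^2<\infty$ and that no $h_k$ is almost surely zero. There are two spreading models.

- *Short codes:* $H[t]=H$ is fixed and known to everyone.
- *Long codes:* the $h_k[t]$ are independent over $k$ and $t$, identically distributed over $t$, and symmetric about zero. The codebooks do not depend on them.

**Definition 1.** The signatures are *nondegenerate* if, for $c\in\mathbb C^K$, each of the almost sure identities $\sum_kc_kh_kh_k^H=0$ and $\sum_kc_kh_kh_k^T=0$ forces $c=0$.

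For long codes this holds whenever none of these $2K$ matrices is deterministic, for example with Gaussian chips and any chip waveform. For short codes it holds if the signatures are linearly independent, and for almost every $H$ if $K\le N(N+1)/2$.

Fix $\theta\in[0,1)^K$ and let $d_k=\lfloor\theta_kn\rfloor$. The users are *asynchronous* if the $\theta_k$ are not all equal. In a session, each user sends $M$ packets. Packet $(k,j)$, $0\le j<M$, occupies the symbols $jn+d_k<t\le(j+1)n+d_k$. It carries an independent message, uniform on $\lceil e^{nR_k}\rceil$ values, in a codeword of energy at most $n$.

Codebooks may depend on $k$, $j$, $M$, and the delays. The receiver knows the delays and observes the whole session. Let $\varepsilon^*(n,R)$ be the upper limit, as $M\to\infty$, of the smallest packet error probability averaged over the $KM$ packets.

For $S\subseteq\mathcal K$, put
$$\Sigma_S=I+H_SH_S^H,\qquad C(S)=\mathrm E\log\det\Sigma_S,\qquad G_S=\mathrm E\,[H_S^H\Sigma_S^{-1}H_S].$$
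We omit $S$ when $S=\mathcal K$, and write $g_k=G_{kk}>0$. Note that $0\preceq G\preceq I$. The capacity region is given by $R(S)\le C(S)$ for all $S$. The mean square error of the linear MMSE detector for user $k$ is $\mathrm{mmse}_k=1-g_k$.

## V. Error Probability near Capacity

Fix $R^*$ in the interior of the dominant face. This means that $R^*(\mathcal K)=C$ and
$$f(S):=C(S)-R^*(S)>0\qquad\text{for }\emptyset\ne S\ne\mathcal K .$$
The function $f$ is submodular. Define
$$B=\min_{a\in\theta+\mathbb Z^K}\hat f(-a)+\min_{a'\in\theta+\mathbb Z^K}\hat f(a'),\qquad V=\operatorname{Var}(\log\det\Sigma)+\sum_{k=1}^K\bigl(1-\mathrm{mmse}_k^2\bigr). \tag{2}$$
Since $\hat f(w)$ is at least a positive multiple of $\max_kw_k-\min_kw_k$, the minima are attained, and $B>0$ exactly for asynchronous users.

Throughout, $n\to\infty$, the rate vector $R=R_n$ tends to $R^*$, and $\delta=C-R(\mathcal K)$ satisfies $n\delta/\log n\to\infty$.

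**Theorem 1.** *For asynchronous users with arbitrary signatures,*
$$-\log\varepsilon^*(n,R)\ge\Bigl(\frac{2B}{V}-o(1)\Bigr)n\delta .$$
*The bound is attained by a random code ensemble that does not depend on the delays.*

**Theorem 2.** *For asynchronous users with nondegenerate signatures,*
$$-\log\varepsilon^*(n,R)\le\Bigl(\frac{2B}{V}+o(1)\Bigr)n\delta .$$

The next theorem covers degenerate signatures and gives the comparison with synchronous users.

**Theorem 3.** *For arbitrary signatures, $-\log\varepsilon^*(n,R)=O(n\delta)$. If all $\theta_k$ are equal, then $-\log\varepsilon^*(n,R)=O(n\delta^2+\log n)$.*

The theorems are proved in Appendices B, C, and D. They hold along any subsequence of block lengths, so a diagonal argument gives the following.

**Corollary 1.** *Let $E(R)$ be the upper or the lower limit of $-\frac1n\log\varepsilon^*(n,R)$. For asynchronous users with nondegenerate signatures,*
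$$\frac{E(R)}{C-R(\mathcal K)}\longrightarrow\frac{2B}{V}\qquad\text{as }R\to R^*\text{ with }R(\mathcal K)<C .$$
*For synchronous users, $E(R)=O\bigl((C-R(\mathcal K))^2\bigr)$.*

## VI. Choice of Delays and Large Systems

Suppose that $C(S)=C_{|S|}$ depends only on the size of $S$ and that $R_k^*=C/K$. Put $f_j=C_j-jC/K$.

**Corollary 2.** *Every delay vector satisfies $B\le\frac2K\sum_{j=1}^{K-1}f_j$. Equality holds for $\theta_k=(k-1)/K$.*

For long codes with $h_k\sim\mathcal{CN}(0,\frac{\mathrm{SNR}}NI)$ and $K/N\to\beta$, it is known [2]–[4] that $\mathrm{mmse}_k\to(1+\mu\,\mathrm{SNR})^{-1}$ and $C/N\to\mathcal C(\beta)$. Here $\mu>0$ and $\mathcal C$ are given by
$$\frac1\mu=1+\frac{\beta\,\mathrm{SNR}}{1+\mu\,\mathrm{SNR}},\qquad \mathcal C(\beta)=\beta\log(1+\mu\,\mathrm{SNR})+\mu-1-\log\mu .$$

**Corollary 3.** *In this limit, if the empirical distribution of the $\theta_k$ tends to the uniform distribution, then*
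$$\frac{2B}{V}\longrightarrow\frac{4\int_0^1\bigl[\mathcal C(u\beta)-u\,\mathcal C(\beta)\bigr]du}{\beta\,\bigl[1-(1+\mu\,\mathrm{SNR})^{-2}\bigr]} .$$

Independent uniform delays are thus asymptotically as good as designed ones. Both corollaries are proved in Appendix E.

## VII. Conclusions

Offsets between packets leave the capacity of CDMA unchanged, but they change the order of the finite-length penalty. Near the dominant face, the reliability function is linear in the gap to capacity, where for synchronous users it is at most quadratic. Its slope is $2B/V$, and telling the encoders the delays does not improve it.

Three questions remain open. For degenerate signatures, including the unfaded scalar MAC, we have the order but not the constant. We do not treat error probabilities that decay only polynomially in $n$. We also do not treat overlap between adjacent symbols.

## Appendix A: Useful Mathematical Tools

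The logarithm of the ratio between the channel density and the $\mathcal{CN}(0,\Sigma_S)$ density is
$$\imath_S=\log\det\Sigma_S+(H_Sx_S+z)^H\Sigma_S^{-1}(H_Sx_S+z)-\|z\|^2 .$$
We have $\imath_S\ge-\|z\|^2$. For every $H$, the last two terms are a Hermitian form in $(x,z)$ of norm at most one, being a difference of two projections. The first term is nonnegative and has a finite exponential moment of order $1/N$. Taking expectations,
$$\mathrm E[\imath_S\mid x]=C(S)+x_S^HG_Sx_S-\operatorname{tr}G_S. \tag{3}$$

Write $\imath=\imath_{\mathcal K}$, $\nu=\imath-\mathrm E[\imath\mid x]$, $v(x)=\operatorname{Var}(\imath\mid x)$, and
$$F_S=\imath_S-\sum_{k\in S}g_k(|x_k|^2-1).$$
Let $x\sim\mathcal{CN}(0,I)$. Given $H$, the variable $\imath$ has mean $\log\det\Sigma$ and variance $2\operatorname{tr}(I-\Sigma^{-1})$, and the latter has expectation $2\sum_kg_k$. By (3), $\operatorname{Cov}(\imath,|x_k|^2)=g_k$. Hence $\operatorname{Var}F_{\mathcal K}=V$. Conditioning on $x$ instead gives
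$$V=\mathrm E\,v(x)+\sum_{k\ne l}|G_{kl}|^2. \tag{4}$$

We use the standard converse of [16], [17]. Suppose a message, uniform on $\mathcal M$, is decoded with error probability $P_e$, possibly with independent side information. Let $\Lambda$ be the logarithm of the ratio between the channel density and any output density not depending on the message. Then, for $u>0$,
$$\Pr\{\Lambda\le\log|\mathcal M|-u\}\le P_e+e^{-u}. \tag{5}$$

For a finite set $\mathcal E$ of packets, let $S(t)$ be the set of users whose packet at symbol $t$ belongs to $\mathcal E$. Put $\imath_{\mathcal E}=\sum_t\imath_{S(t)}[t]$.

**Lemma 1.** *If $S(t_0)=\mathcal K$ for some $t_0$, then $\sum_tf(S(t))\ge nB-O(1)$. Equality holds up to $O(1)$ if, in addition, the packets of user $k$ in $\mathcal E$ cover exactly*
$$j_1n+\lfloor a_kn\rfloor<t\le j_2n+\lfloor a'_kn\rfloor,$$
*where $j_1,j_2$ are integers and $a,a'$ are minimizers in (2).*

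*Proof.* Let $w=\sum_{t\le t_0}\mathbf 1_{S(t)}$ and $w'=\sum_{t>t_0}\mathbf 1_{S(t)}$. By subadditivity, $\sum_tf(S(t))\ge\hat f(w)+\hat f(w')$. Equality holds when $S(t)$ increases up to $t_0$ and decreases afterwards. Both claims follow because $w_k\equiv t_0-d_k$ and $w'_k\equiv d_k-t_0$ modulo $n$. ∎

**Definition 2.** A random vector $X\in\mathbb C^n$ is *$\eta$-regular* if

1. $\|\mathrm EX\|\le\eta\sqrt n$;
2. $\sum_tW_2^2\bigl(X[t],\mathcal{CN}(0,1)\bigr)\le\eta^2n$;
3. in the case of short codes, its real $2n\times2n$ covariance matrix is within $\eta n$ of $\frac12I$ in trace norm.

For independent inputs $X_1,\dots,X_K\in\mathbb C^n$ with finite second moments and output $Y$, define the *deficiency*
$$\Delta=nC+\sum_kg_k\bigl(\mathrm E\|X_k\|^2-n\bigr)-I(X;Y\mid H).$$

**Lemma 2.** *We have $\Delta\ge0$. For every $\eta>0$ there is $\kappa>0$, independent of $n$, such that $\Delta\le2K\kappa n$ makes every $X_k$ $\eta$-regular.*

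*Proof.* Centering the inputs does not change the mutual information. By (3),
$$\Delta=\sum_kg_k\|\mathrm EX_k\|^2+D,$$
where $D$ is the relative entropy, given $H$, of the centered output from $\prod_t\mathcal{CN}(0,\Sigma[t])$. This proves $\Delta\ge0$ and property 1. Put $u_k=\Sigma^{-1/2}h_k$ and $\varphi(s)=s-\log(1+s)$.

*Property 2.* The channel is memoryless, so $\Delta\ge\sum_t\Delta_t$, where $\Delta_t$ is the deficiency of symbol $t$ alone. It suffices to show, for $n=1$, that
$$W_2^2\bigl(X_k,\mathcal{CN}(0,1)\bigr)\le\eta^2/2+O_\eta(\Delta). \tag{6}$$
Let $\sigma_k^2=\operatorname{Var}X_k$. The Gaussian maximum entropy bound gives
$$D\ge\mathrm E\operatorname{tr}\varphi\Bigl(\sum_k(\sigma_k^2-1)u_ku_k^H\Bigr).$$
The right side is convex in $(\sigma_k^2)$ and, by nondegeneracy, vanishes only when all $\sigma_k^2=1$. It therefore grows at least linearly. So $\mathrm E|X_k|^2=O(1+\Delta)$, which proves (6) when $\Delta$ is bounded away from zero.

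Now take a sequence of inputs with $\Delta\to0$. The means tend to $0$ and the variances to $1$. By Pinsker's inequality, any weak limit $X$ satisfies $HX+z\sim\mathcal{CN}(0,\Sigma)$ for almost every $H$. Cramér's theorem says that independent summands of a Gaussian vector are Gaussian, so each $X_k$ is Gaussian. Comparing covariances and pseudo-covariances and using Definition 1 gives $X_k\sim\mathcal{CN}(0,1)$. Weak convergence together with convergence of second moments is convergence in $W_2$. This proves (6).

*Property 3.* Let $\frac12(I+A)$ be the real covariance of the output whitened by $\Sigma^{-1/2}$. Then $D\ge\frac12\operatorname{tr}\varphi(A)$. For every $\tau>0$ we have $|s|\le\tau+O_\tau(\varphi(s))$, so $\|A\|_1\le2Nn\tau+O_\tau(\Delta)$.

Let $P_k$ and $\Pi_k$ be the covariance and pseudo-covariance of $X_k$. The matrices
$$\sum_ku_ku_k^H\otimes(P_k-I)\qquad\text{and}\qquad\sum_ku_ku_k^T\otimes\Pi_k$$
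are fixed linear combinations of the four blocks of $A$, so their trace norms are $O(\|A\|_1)$. By nondegeneracy, each $P_k-I$ and each $\Pi_k$ is a fixed linear combination of their $n\times n$ blocks. Choosing $\tau$ and then $\kappa$ small completes the proof. ∎

## Appendix B: Proof of Theorem 1

Draw all codewords of all packets independently from $\mathcal{CN}(0,I_n)$ conditioned on $n-1\le\|x\|^2\le n$. For large $n$, this density is at most $n$ times the Gaussian density. Decode the session by maximum likelihood.

Call two packets adjacent if they share a symbol. Suppose packet $p$ is wrong, and let $\mathcal E$ be its connected component among the wrong packets. Then some message tuple that differs from the true one exactly on $\mathcal E$ is at least as likely as the true one. Apply Markov's inequality to each such competitor, then the union bound and $\min(1,s)\le s^\rho$. For $0\le\rho\le1$, the probability of this event is at most
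$$P(\mathcal E)=\mathrm E\exp\Bigl\{\rho\Bigl(|\mathcal E|\log n+\sum_tR(S(t))-\imath_{\mathcal E}\Bigr)\Bigr\}.$$

We next pass to Gaussian inputs. Write each transmitted codeword as $s_qu_q$ with $\|u_q\|^2=n$, so that $s_q=1-O(1/n)$. Take independent radii $r_q$ such that $r_qu_q\sim\mathcal{CN}(0,I_n)$. Then $\mathrm Er_q^2=1$ and $\mathrm Er_q=1-O(1/n)$. Let $F=\sum_tF_{S(t)}[t]$ be evaluated at these Gaussian codewords.

When $F$ is averaged over the radii, its energy terms vanish. Each coefficient of the Hermitian form differs by $O(1/n)$ from the corresponding one in $\imath_{\mathcal E}$. Summing over the symbols covered by $\mathcal E$,
$$|\mathrm E_rF-\imath_{\mathcal E}|=O\Bigl(|\mathcal E|+\frac1n\sum_t\|z[t]\|^2\Bigr).$$
By Jensen's inequality, $e^{-\rho\mathrm E_rF}\le\mathrm E_re^{-\rho F}$. The symbols are now independent. Expanding their moment generating functions as $\rho\to0$ gives, uniformly in $\mathcal E$,
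$$\log P(\mathcal E)\le O(\rho|\mathcal E|\log n)+\sum_t\Bigl\{-\rho\bigl[C(S(t))-R(S(t))\bigr]+\frac{\rho^2}2\bigl[\operatorname{Var}F_{S(t)}+o(1)\bigr]\Bigr\}.$$
The first term amounts to $o(\rho\delta)$ per symbol.

Packet boundaries cut time into segments of length $\Theta(n)$. Call a segment *full* if $S(t)=\mathcal K$ on it. Fix $\eta\in(0,1)$ and take $\rho=2(1-\eta)\delta/V$. For large $n$, a segment of length $m$ contributes to $\log P(\mathcal E)$ at most

- $-\rho m\eta\delta/2\le-1/n$ if it is full;
- $-(1-\eta)\rho mf(S)-2\log n$ if $S$ is a nonempty proper subset of $\mathcal K$.

A connected set containing $p$ is determined by its sequences of sets $S$ to the left and to the right of the start of $p$. By Lemma 1, the sum of $P(\mathcal E)$ over those having a full segment is at most
$$e^{-(1-\eta)\rho(nB-O(1))}\Bigl(\sum_{i\ge0}\bigl(e^{-1/n}+2^Kn^{-2}\bigr)^i\Bigr)^2=O(n^2)\,e^{-(1-\eta)\rho nB}.$$

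A set without a full segment still covers at least $n$ symbols, on each of which $f(S(t))$ exceeds a positive constant. For these sets take $\rho$ to be a large constant multiple of $\delta$. The same summation makes their contribution negligible.

The bounds are uniform in $p$ and $M$. Averaging over $p$, selecting a code, and letting $\eta\to0$ proves the theorem. ∎

## Appendix C: Proof of Theorem 2

Suppose that, for some $\gamma\in(0,1)$ and infinitely many $n$,
$$\varepsilon^*<\varepsilon:=\exp\{-(1+\gamma)\,2Bn\delta/V\}.$$
We derive incompatible upper and lower bounds on a moment generating function.

Choose an integer $r$ such that the minimizers $a,a'$ in (2) can be taken in $[1,r]^K$. Let $L$ be the least multiple of $r$ with $L\delta\ge4(B+1)/\gamma$. Then $L\to\infty$ and $L=o(n)$. A small constant $\eta$ is chosen last. Constants in $O(\cdot)$ do not depend on $\eta$, while those in $O_\eta(\cdot)$ and the positive constants $c_\eta$ may.

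### Step 1: A short session

In a long session with average error at most $\varepsilon$, some $L$ consecutive packet indices have total error probability at most $2KL\varepsilon$. The receiver can simulate the other packets. We therefore have a session with $M=L$ in which the probability of any error is at most $2KL\varepsilon$. If $W$ denotes all messages, Fano's inequality gives
$$I(W;Y\mid H)\ge nLC-O(n). \tag{7}$$

### Step 2: Expurgation

Take $\kappa$ from Lemma 2. For each packet $p=(k,j)$ with $1\le j\le L-2$, remove disjoint sets of messages for as long as possible under the following rule. A set is removed if its original probability is at least $e^{-\kappa n}$ and the codeword, conditioned on that set, is not $\eta$-regular.

Let $U_p$ be the index of the removed set containing the message, or $0$ if there is none. Let $q_p=\Pr\{U_p\ne0\}$ and $U=(U_p)$. At most $e^{\kappa n}$ sets are removed per packet, so
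$$\mathsf H(U)\le KL\log2+\kappa n\sum_pq_p .$$

Given $U$, the packets remain independent. Let $\Delta_p(U)$ be the deficiency of the $K$ inputs over the $n$ symbols of packet $p$. For a fixed user these intervals are disjoint. The symbols outside them carry energy $O(n)$ and hence information $O(n)$. Using the energy constraints, (7), and $I(W;Y\mid H,U)\ge I(W;Y\mid H)-\mathsf H(U)$, we obtain
$$\sum_p\mathrm E\Delta_p(U)\le K\bigl(O(n)+\mathsf H(U)\bigr).$$
By Lemma 2, the left side is at least $2K\kappa n\sum_pq_p$. Therefore $\sum_pq_p=O_\eta(1)$.

Let *block* $b$ consist of the packets with $br\le j<(b+1)r$. Call a block and its packets *good* if it is neither the first nor the last block and all its packets have $q_p\le\frac12$. Otherwise call them *wild*. There are $O_\eta(1)$ wild blocks.

Condition on $U_p=0$ for all good packets. This event has probability at least $\exp(-2\sum_pq_p)$. The messages stay independent and uniform, each message set keeps at least half its size, and the error probability is $O_\eta(L\varepsilon)$.

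Finally, subtract from each codeword its mean, which the receiver can compensate for. From now on, codewords $x_p$ are centered, with $\mathrm E\|x_p\|^2\le n$ and $\|x_p\|^2\le4n$. The mean of a good packet had norm at most $\eta\sqrt n$, so the stopping rule gives:

**(P)** *Conditioned on any set of its messages of probability at least $2e^{-\kappa n}$, the codeword of a good packet is $2\eta$-regular.*

### Step 3: Increments and their typical size

Call a symbol good if all $K$ users are sending good packets during it. Let $\hat x[t]$ be $x[t]$ with the entries of wild packets set to zero. For $0\le b<L/r$, define
$$\alpha_t=\hat x[t]^HG\hat x[t]-\sum_{k\text{ good at }t}g_k+\nu[t]\,\mathbf 1\{t\text{ good}\},\qquad \xi_b=-\sum_{brn<t\le(b+1)rn}(\delta+\alpha_t).$$
For good symbols, $\imath[t]=C+\alpha_t$. The variable $\xi_b$ depends only on blocks $b-1$ and $b$ and on the channel during its own symbols. Families of $\xi_b$ separated by at least one unused index are therefore independent.

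Let $\sigma$ be an interval on which no user changes packet. We claim that, with probability at least $1-e^{-c_\eta n}$,
$$\sum_{t\in\sigma}\alpha_t=O(\eta n),\qquad\text{and, if $\sigma$ is good,}\quad\sum_{t\in\sigma}\bigl(\imath_S[t]-C(S)\bigr)=O(\eta n)\ \text{ for all }S. \tag{8}$$

Choose $A$ with $\mathrm E(|Z|-A)_+^2\le\eta^2$ for $Z\sim\mathcal{CN}(0,1)$. Let $x^A$ be $x$ with the modulus of each entry clipped at $A$. For a good packet and a fixed vector $e$, each of
$$\Bigl|\sum_{t\in\sigma}(|x_p[t]|^2-1)\Bigr|\le8\eta n,\qquad|\operatorname{Re}e^Hx_p|\le2\eta\sqrt n\,\|e\|,\qquad\|x_p-x_p^A\|\le3\eta\sqrt n$$
fails with probability at most $4e^{-\kappa n}$. Indeed, the messages violating one side of any of these bounds form an irregular set, and (P) applies.

By independence, $e$ may be built from another user's codeword. The first two bounds then show that the part of $\alpha_t$ other than $\nu[t]$, and the right side of (3) minus $C(S)$, sum over $\sigma$ to $O(\eta n)$.

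On a good interval, the noise energy is $O(n)$ except with exponentially small probability. Replacing $x$ by $x^A$ then changes $\sum_\sigma\imath_S$ and its conditional mean by $O(\eta n)$. Given $x^A$, the summands are independent with uniformly bounded exponential moments. Bernstein's inequality completes the proof of (8).

Let $\mathcal T$ be the event that (8) holds for all such intervals. There are polynomially many, so $\Pr(\mathcal T^c)\le e^{-c_\eta n}$. On $\mathcal T$ we have $|\xi_b|\le c_1\eta n$, with $c_1$ independent of $\eta$.

### Step 4: The lower bound

Let $\rho=(1+\gamma/3)\,2\delta/V$. We show that
$$\log\mathrm E\,e^{\rho\sum_b\xi_b}\ge\rho n(B+1). \tag{9}$$

Put $T=\sum_t\hat x[t]^HG\hat x[t]$, so that $0\le T\le4KnL$. Let $P$ be the law of the good messages. For $0\le\lambda\le\rho$, let $P_\lambda\propto e^{-\lambda T}P$.

*The law $P_\lambda$ is a mixture of product laws in which, on average, all but $o(L)$ good packets are $2\eta$-regular.* To see this, draw the messages from $P_\lambda$ and observe
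$$o[t]=\sqrt\lambda\,(I-G)^{1/2}\hat x[t]+z'[t],$$
with fresh noise $z'[t]\sim\mathcal{CN}(0,I)$. The posterior density with respect to $P$ is proportional to
$$\exp\Bigl\{\sum_t\Bigl(-\lambda\|\hat x[t]\|^2+2\sqrt\lambda\operatorname{Re}\,o[t]^H(I-G)^{1/2}\hat x[t]\Bigr)\Bigr\},$$
which factorizes over packets. Let $\phi_p$ be the normalized factor of packet $p$, and $D_p$ its relative entropy from the prior. Then
$$\mathrm E\sum_pD_p=D(P_\lambda\|P)+I(\hat x;o)\le8\lambda KnL .$$

Each factor is itself a mixture of the uniform laws on its level sets $\{\phi_p>s\}$. The level sets of prior probability below $2e^{-\kappa n}$ have total weight at most the posterior mass of the largest of them. By data processing, this mass is at most $(D_p+\log2)/(\kappa n-\log2)$. The expected sum over $p$ is $O_\eta(\lambda L+L/n)=o(L)$. All other level sets are covered by (P), which proves the assertion.

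*Variance of $T$.* Under a product law, $T$ is a sum of functions of single packets and of centered bilinear terms, one for each pair of overlapping packets. All these terms are uncorrelated. If packets of users $k\ne l$ overlap in $m$ symbols, their term has variance
$$4|G_{kl}|^2\operatorname{tr}(Q\,\Omega\,Q'\Omega^T),$$
where $Q,Q'$ are the real covariances on the overlap and $\Omega$ is orthogonal.

For short codes and regular packets, truncate the eigenvalues of $Q$ and $Q'$ at $\frac12$, which can only lower the trace. Property 3 then bounds the variance below by $2|G_{kl}|^2m-O(\eta n)$. For long codes $G_{kl}=0$ by symmetry, and the bound is trivial. The variance of a mixture is at least the average variance of its components, so
$$\operatorname{Var}_{P_\lambda}T\ge nL\Bigl(\sum_{k\ne l}|G_{kl}|^2-O(\eta)-o(1)\Bigr).$$

The function $\psi(\lambda)=\log\mathrm Ee^{-\lambda T}$ satisfies $\psi''(\lambda)=\operatorname{Var}_{P_\lambda}T$. Since the codewords are centered and independent, $\psi'(0)\ge-n\sum_{(k,j)\text{ good}}g_k$. Hence
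$$\psi(\rho)+\rho n\sum_{(k,j)\text{ good}}g_k\ge\frac{\rho^2}2nL\Bigl(\sum_{k\ne l}|G_{kl}|^2-O(\eta)-o(1)\Bigr). \tag{10}$$

*Contribution of the channel.* Fix $\tau>0$ before $\eta$. Choose a compactly supported Lipschitz function $w$ with $0\le w\le(v-\tau)_+$ and $\mathrm Ew\ge\mathrm Ev-2\tau$ under $\mathcal{CN}(0,I)$. For small $\rho$ and all $x$,
$$\log\mathrm E[e^{-\rho\nu}\mid x]\ge\rho^2w(x)/2 .$$
This follows from Taylor's formula where $w>0$ and from Jensen's inequality elsewhere. The mixture representation and property 2 give
$$\mathrm E_{P_\rho}\sum_{t\text{ good}}w(x[t])\ge nL\bigl(\mathrm Ev-2\tau-O(\eta)-o(1)\bigr).$$

Now average over the channel given the codewords, and apply Jensen's inequality under $P_\rho$. With (10) and (4),
$$\log\mathrm E\,e^{\rho\sum_b\xi_b}\ge\rho nL\Bigl(-\delta+\frac\rho2\bigl(V-2\tau-O(\eta)-o(1)\bigr)\Bigr).$$
For small $\tau$ and $\eta$, the right side is at least $\rho nL\delta\gamma/4$. This proves (9).

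### Step 5: Large partial sums cause errors

We show that, for $h=n(B+c_2\eta)$ with a suitable $c_2$ independent of $\eta$,
$$\Pr\Bigl\{\mathcal T,\ \sum_{b=b_1}^{b_2}\xi_b>h\Bigr\}=O_\eta(L\varepsilon)\qquad\text{for all }b_1\le b_2. \tag{11}$$

If blocks $b-1$ and $b$ are both wild, then $\xi_b\le0$. On $\mathcal T$, deleting the wild blocks at both ends of the range therefore lowers the sum by at most $2c_1\eta n$. Since $B>0$ and $\eta$ is small, we may assume that $b_1<b_2$ and that both blocks are good.

Let $\mathcal E$ be the set of packets in Lemma 1 with $j_1=b_1r$ and $j_2=b_2r$. Because $a,a'\in[1,r]^K$, every symbol with $\emptyset\ne S(t)\ne\mathcal K$ is good. Every wild packet meeting the span of $\mathcal E$ lies wholly where $S(t)=\mathcal K$.

Let $J$ be the set of symbols in this span that are not good, so that $|J|=O_\eta(n)$. Put
$$Z=\sum_{t\in J}\bigl(\imath[t]-C-\alpha_t\bigr).$$
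Let $\mathcal F$ be generated by the good packets and by the channel during good symbols. The event $\mathcal T$ and all $\xi_b$ are $\mathcal F$-measurable. Wild codewords are centered and independent of $\mathcal F$, so (3) gives
$$\mathrm E[Z\mid\mathcal F]=\sum_{p=(k,j)\in\mathcal E\text{ wild}}g_k\bigl(\mathrm E\|x_p\|^2-n\bigr)\le0 .$$

The variable $Z+\sum_{t\in J}(\|z[t]\|^2-N)$ has the same conditional mean and is bounded below by $-O_\eta(n)$. Apply Markov's inequality to it, and Chebyshev's inequality to the noise sum. This gives
$$\Pr\{Z\le2\eta n\mid\mathcal F\}\ge c_\eta .$$

Let $\mathcal M$ be the set of message tuples of $\mathcal E$. Then $\log|\mathcal M|\ge\sum_tR(S(t))-KL\log2$. On $\mathcal T$, Lemma 1 and (8) yield
$$\log|\mathcal M|-\imath_{\mathcal E}\ge\sum_{b=b_1}^{b_2}\xi_b-Z-nB-O(\eta n).$$
For large $c_2$, given the event in (11), the left side thus exceeds $\eta n$ with conditional probability at least $c_\eta$. Apply (5) with $u=\eta n$, revealing all messages outside $\mathcal E$ to the receiver. Since $e^{-\eta n}=o(\varepsilon)$, this proves (11).

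### Step 6: The upper bound

Let $\zeta_b=\min(\xi_b,c_1\eta n)$ and $h'=h+2c_1\eta n$. By (11) and the bound on $\Pr(\mathcal T^c)$, the sum of the $\zeta_b$ over any given range exceeds $h$ with probability at most $\pi=O_\eta(L\varepsilon)$.

Scan the $\zeta_b$ until their sum first exceeds $h$, skip one index, and start again. Each completed round contributes at most $h'$, and an unfinished round at most $h$. If $\sum_b\zeta_b>ih'$, there are therefore $i$ separated ranges, each with sum above $h$. By independence and the union bound,
$$\Pr\Bigl\{\sum_b\zeta_b>ih'\Bigr\}\le(L^2\pi)^i .$$

Let $\rho'=(1+2\gamma/3)\,2\delta/V$. For small $\eta$ we have $L^2\pi e^{\rho'h'}\to0$, by the definition of $\varepsilon$ and because $n\delta/\log n\to\infty$. Summing the geometric series gives
$$\mathrm E\,e^{\rho'\sum_b\zeta_b}\le2e^{\rho'h'}. \tag{12}$$

It remains to restore the truncated parts. Each $\xi_b-\zeta_b$ is nonzero with probability at most $e^{-c_\eta n}$. It is at most $O(n)$ plus the noise energy of its $rn$ symbols. For $s=O(\delta)$, the Cauchy–Schwarz inequality thus gives $\mathrm Ee^{2s(\xi_b-\zeta_b)}\le1+e^{-c_\eta n}$, with a smaller $c_\eta$. Separating even and odd $b$ and applying Cauchy–Schwarz again,
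$$\mathrm E\,e^{s\sum_b(\xi_b-\zeta_b)}=1+o(1).$$

Take $s=\rho\rho'/(\rho'-\rho)$. Hölder's inequality and (12) give
$$\log\mathrm E\,e^{\rho\sum_b\xi_b}\le\rho n\bigl(B+O(\eta)\bigr)+O(1).$$
Since $\rho n\to\infty$, this contradicts (9) for small $\eta$. ∎

## Appendix D: Proof of Theorem 3

For general delays, take $L=\lceil1/\delta\rceil$, $m=n(L+1)$, and $\delta_0=\delta$. For equal delays, take $L=1$, $m=n$, and $\delta_0=\delta+\sqrt{(\log n)/n}$. In both cases $m\delta_0^2\ge\log n$ for large $n$.

For any $\varepsilon>\varepsilon^*$, Step 1 of Appendix C gives a session that fits in $m$ symbols and has error probability at most $2KL\varepsilon$. Its message set satisfies $\log|\mathcal M|\ge m(C-O(\delta_0))$. Center the codewords and put $\Lambda=\sum_t\imath[t]$, with idle users sending zero.

Let $\bar\Lambda=\mathrm E[\Lambda\mid x,H]$ and $s=\sum_t\operatorname{tr}(I-\Sigma[t]^{-1})$. We have $\bar\Lambda\ge0$, because $\log\det\Sigma\ge\operatorname{tr}(I-\Sigma^{-1})$, and $\mathrm E\bar\Lambda\le mC$ by (3). By the inequalities of Markov and Hoeffding, with probability at least $\delta_0/3$,
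$$\bar\Lambda\le(1+\delta_0)mC\qquad\text{and}\qquad s\ge\tfrac m2\operatorname{tr}G .$$

Fix such a pair $(x,H)$ and raise the noise variance to $1+\tau$, where $\tau$ is a large constant multiple of $\delta_0$. Then $\Lambda$ has mean $\bar\Lambda-\tau s$ and variance $O(m)$. By Chebyshev's inequality, the event $\Lambda\le\log|\mathcal M|-m\delta_0$ has probability at least $\frac12$.

The change of noise has relative entropy $O(m\delta_0^2)$. By data processing, the same event has probability at least $e^{-O(m\delta_0^2)}$ under the true noise. Now (5) gives
$$2KL\varepsilon+e^{-m\delta_0}\ge\tfrac{\delta_0}3\,e^{-O(m\delta_0^2)} .$$
Hence $-\log\varepsilon^*=O(m\delta_0^2)$, which is the claim in both cases. ∎

## Appendix E: Proof of Corollaries 2 and 3

If $w_{(1)}\ge\dots\ge w_{(K)}$ are the ordered entries of $w$, then
$$\hat f(w)=\sum_{j=1}^{K-1}\bigl(w_{(j)}-w_{(j+1)}\bigr)f_j .$$
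Place the $\theta_k$ on a circle of length one. Cutting the circle in one of its $K$ gaps gives a vector in $\theta+\mathbb Z^K$. The average of $\hat f$ over the $K$ cuts is $\frac1K\sum_jf_j$, and the same holds for $-\theta$. This proves the upper bound. For equal spacing, consecutive ordered entries of any representative differ by at least $1/K$, which gives equality. Corollary 2 follows.

For Corollary 3, monotonicity shows that $C_{\lfloor uK\rfloor}/N\to\mathcal C(u\beta)$ uniformly in $u\in[0,1]$. If the delays become uniformly distributed, every representative satisfies $w_{(i)}-w_{(j)}\ge(j-i)/K-o(1)$, uniformly in $i<j$. Lower Riemann sums and Corollary 2 then give
$$B/N\to2\int_0^1\bigl[\mathcal C(u\beta)-u\,\mathcal C(\beta)\bigr]du .$$
The gradient of $\log\det\Sigma$ with respect to $H$ has squared norm $O(N)$, and the entries of $H$ have variance $\mathrm{SNR}/N$. The Gaussian Poincaré inequality gives $\operatorname{Var}(\log\det\Sigma)=O(1)$. Therefore $V/N\to\beta\,[1-(1+\mu\,\mathrm{SNR})^{-2}]$. ∎
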